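# A Gibbs phase rule for the randomly kicked Burgers equation on the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a fixed mean velocity $b$, the randomly kicked inviscid Burgers equation on the $d$-dimensional torus almost surely has one global minimizer. We describe the minimizers for all $b\in\mathbb R^d$ simultaneously. Our hypotheses hold for Gaussian forcing of finitely many Fourier modes, at any amplitude. No velocity has more than $d+1$ global minimizers. In every open set, the velocities with exactly $r+1$ minimizers have Hausdorff dimension $d-r$. Those with $d+1$ form a countable dense set, and their minimizers are mutually homoclinic. For $d\ge2$, a dense set of velocities carries minimizers that are not asymptotic to each other. Hyperbolicity and exponential convergence to the stationary solution hold for every velocity, with a common rate.

## 1. Introduction

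### 1.1. Burgers equation and global minimizers

The inviscid Burgers equation with a random potential force on $\mathbb T^d$ conserves the mean velocity $b$. Its long-time behavior is governed by the *global minimizers* of a random action. These bi-infinite paths play the role of the Aubry–Mather sets of a deterministic Lagrangian.

E, Khanin, Mazel and Sinai [EKMS00] proved on the circle that the stationary solution and the global minimizer are unique, and that the minimizer is hyperbolic. Boritchev and Khanin [BK13] gave a short proof of hyperbolicity. In higher dimension, uniqueness is due to Iturriaga and Khanin [IK03]. For kicked forcing, Khanin and Zhang [KZ17] proved hyperbolicity, and Iturriaga, Khanin and Zhang [IKZ20] proved exponential convergence of solutions. Bakhtin [Bak26] recently obtained hyperbolicity of one-sided minimizers on the line.

Each of these theorems fixes $b$ and then discards a null set that depends on $b$. They leave open how many minimizers a single realization of the force can produce as $b$ varies, and whether all of them are hyperbolic.

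### 1.2. Exceptional velocities

The deterministic version of the counting question is a problem of Mañé. Bernard and Contreras [BC08] solved it: a generic Tonelli Lagrangian on a closed manifold has at most $1+\dim H^1$ ergodic minimizing measures in every cohomology class. This does not settle the random problem. It concerns a residual set of potentials, and it counts measures, which cannot distinguish homoclinic orbits.

In planar exponential last-passage percolation, geodesics are non-unique in a countable dense set of directions, and no three from one point share a direction [Cou11, JRS23]. These results use exact solvability and planarity.

The closest earlier work is by Dunlap [Dun24]. For Poisson forcing on the circle, he constructs the solutions for all mean velocities at once. He shows that the global shock is unique outside a countable set of velocities, where it splits in two. His argument uses the order of the circle and the exact coalescence of minimizers at Poisson points, and he leaves higher dimensions aside. With smooth forcing minimizers never coalesce. To our knowledge, even finiteness of their number for all $b$ was unknown.

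### 1.3. The phase rule

We answer these questions for kicked forcing in every dimension. The count follows Gibbs' phase rule: $r+1$ minimizers coexist on a set of codimension $r$ (Theorem 2.2). Every minimizer of every velocity is hyperbolic (Theorem 2.1).

The main step replaces the continuum of velocities by polynomially many paths. On a time window of length of order $n$, every minimizer of every velocity is extremely close to one of $O(n^d)$ reference paths, indexed by winding vectors. Changing $b$ changes the action of a reference path by a linear function of its winding vector. A union bound then excludes ties among affinely dependent winding vectors.

### 1.4. Inputs

Apart from classical facts of topology and measure theory, the proofs are self-contained. Several techniques are borrowed.

- Forcing all minimizers through narrow places goes back to [EKMS00, IK03].
- Khanin and Zhang [KZ17] obtain nondegeneracy from convexity of the optimal action in one kick. We perturb many kicks at once, as in the Alexandrov–Bakelman–Pucci estimate.
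- We use Widman's hole-filling iteration and the Combes–Thomas bound [CT73]. Lemma A.1(iv) is a matrix relative of the Green function formula of Davies and Harrell [DH87].
- The lower bounds follow Hurewicz's argument for dimension-raising maps [HW41]. Basu and Mj [BM24] used topological dimension in a similar way to produce multiple geodesics on hyperbolic groups.

### 1.5. Organization of the paper

Section 2 defines the model and states the main theorems. Section 3 constructs bottlenecks for all velocities, and Section 4 introduces the reference paths. Sections 5 and 6 prove Theorems 2.1 and 2.2. Section 7 lists open problems. The appendix contains the matrix estimates.

## 2. Model and main theorems

### 2.1. Notation

1. $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, and $x\equiv y$ means $x-y\in\mathbb Z^d$. The Euclidean and operator norms are $|\cdot|$. The distance from $x$ to $\mathbb Z^d$ is $\|x\|$.
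2. Time intervals consist of integers. A *path* is a sequence $x=(x_j)$ in $\mathbb R^d$, with velocities $v^x_j=x_{j+1}-x_j$.
3. For two paths $x,y$, let $w_j$ be a shortest vector with $w_j\equiv y_j-x_j$. Put $\delta_j=|w_j|$ and $D_j(x,y)=\delta_j+|v_j^y-v_j^x|$.
4. $\operatorname{osc}f=\max f-\min f$. Hausdorff measure and dimension are $\mathcal H^s$ and $\dim_H$.
5. Constants $c,C$ depend only on the model and may change from line to line.

### 2.2. The forcing

The potential at time $j\in\mathbb Z$ is $F_j(x)=\xi_j\cdot\Phi(x)$, where the $\xi_j\in\mathbb R^M$ are i.i.d. We use four hypotheses.

**(A1)** $\Phi:\mathbb T^d\to\mathbb R^M$ is a $C^3$ embedding.

**(A2)** $\mathbb E|\xi_0|<\infty$, and $\xi_0$ has a density $\rho$ with $\int(\rho^+_\varepsilon-\rho^-_\varepsilon)\le C\varepsilon$ for $0<\varepsilon\le1$. Here $\rho_\varepsilon^\pm(g)$ are the supremum and infimum of $\rho$ on the open ball $B(g,\varepsilon)$.

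**(A3)** The support of the law of $\xi_0$ contains $0$.

**(A4)** $\Phi$ maps any $d+2$ distinct points to affinely independent points.

By (A1), there is $c_0>0$ with $|\Phi(x)-\Phi(y)|\ge c_0\|x-y\|$ and $|D\Phi(x)a|\ge c_0|a|$. By (A2), $\rho$ is bounded.

Nondegenerate Gaussian laws and uniform laws on centered balls satisfy (A2)–(A3). Hypotheses (A1) and (A4) hold if $\Phi$ lists $\cos2\pi k\cdot x$ and $\sin2\pi k\cdot x$ for $k\in\mathbb Z^d$ with $0<|k|_1\le d+1$. Indeed, for any $y^1,\dots,y^{d+1}$, the product
$$\prod_{i}\sum_{a=1}^d\bigl(1-\cos2\pi(x_a-y^i_a)\bigr)$$
is an affine function of $\Phi(x)$ that vanishes exactly at these points.

### 2.3. Minimizers and solutions

The action of a path on $[m,n]$ is
$$A^b(x)=\sum_{j=m}^{n-1}\Bigl(\tfrac12|v_j^x|^2-b\cdot v_j^x-F_j(x_j)\Bigr).$$
We call $x$ a *$b$-minimizer* if $A^b(x)\le A^b(y)$ whenever $y_m\equiv x_m$ and $y_n\equiv x_n$. A path on $\mathbb Z$ is a *global $b$-minimizer* if all its finite restrictions are $b$-minimizers. Let $N(b)$ be the number of global $b$-minimizers, up to translation by a constant integer vector.

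Minimizers satisfy the Euler–Lagrange equation, which does not involve $b$:
$$x_{j+1}-2x_j+x_{j-1}=-\nabla F_j(x_j).\tag{2.1}$$
A *Jacobi field* along $x$ is a solution of $u_{j+1}-2u_j+u_{j-1}=-D^2F_j(x_j)u_j$.

The equation $\partial_t\psi+\frac12|b+\nabla\psi|^2+\sum_jF_j\,\delta(t-j)=0$ is solved by the Lax–Oleinik operators on $C(\mathbb T^d)$,
$$K^b_{m,n}\varphi(q)=\min\{\varphi(x_m)+A^b(x):x_n\equiv q\}.$$
The Burgers velocity is $b+\nabla\psi$. A *global solution* is a sequence $(\psi_j)_{j\in\mathbb Z}$ with $\psi_{j+1}=K^b_{j,j+1}\psi_j$, where functions are taken modulo constants.

### 2.4. Main theorems

**Theorem 2.1.** *Assume (A1)–(A2). There is a nonrandom $\lambda>0$ such that the following hold on one event of probability one, for all $b\in\mathbb R^d$.*

1. *(One force, one solution) There is a unique global solution $\psi^b$. For each $j$ there is a random $T_0$, not depending on $b$, such that*
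$$\operatorname{osc}\bigl(K^b_{j-T,j}\varphi-\psi^b_j\bigr)\le e^{-\lambda T}\qquad\text{for all }T\ge T_0,\ \varphi\in C(\mathbb T^d).$$
2. *(Hyperbolicity) Along every global $b$-minimizer, the Jacobi fields split as $E^+\oplus E^-$, with $\dim E^\pm=d$. As $j\to\pm\infty$, the quantity $|j|^{-1}\log(|u_j|+|u_{j+1}|)$ has upper limit at most $-\lambda$ if $u\in E^\pm$, and lower limit at least $\lambda$ if $u\notin E^\pm$.*
3. *(Size of the minimizing set) The set $\mathcal A\subset\mathbb T^d\times\mathbb R^d$ of pairs $(x_0,v_0^x)$, over all global minimizers of all velocities, has Hausdorff dimension zero.*

**Theorem 2.2.** *Assume (A1)–(A4). The following hold on one event of probability one.*

1. *(Number of minimizers) $1\le N(b)\le d+1$ for all $b\in\mathbb R^d$.*
2. *(Phase rule) For $0\le r\le d$ and every nonempty open $U\subset\mathbb R^d$, the set $\{b\in U:N(b)=r+1\}$ is nonempty and has Hausdorff dimension $d-r$.*
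3. *(Maximal coexistence) The set $\{b:N(b)=d+1\}$ is countable. For such $b$, let $x^0,\dots,x^d$ be the minimizers. Then $x^i_j-x^0_j$ converges exponentially fast to some $\omega_i^\pm\in\mathbb Z^d$ as $j\to\pm\infty$. The vectors $\omega_i=\omega_i^+-\omega_i^-$, $1\le i\le d$, are linearly independent.*
4. *(Non-asymptotic pairs) If $d\ge2$, then for a dense set of $b$ there are global $b$-minimizers $x,y$ with $\limsup_{|j|\to\infty}D_j(x,y)>0$.*

**Remark 2.3** (The circle). For $d=1$ the hypotheses hold with $\Phi(x)=(\cos2\pi x,\sin2\pi x)$ and Gaussian $\xi_j$. A countable dense set of velocities then has two homoclinic minimizers, and every other velocity has one.

**Remark 2.4** (Necessity of (A4)). Let $\Phi(x)=(\cos2\pi x_a,\sin2\pi x_a)_{a\le d}$, with standard Gaussian $\xi_j$. The action is a sum of $d$ one-dimensional actions, so $N(b)$ is the product of $d$ one-dimensional counts. By Remark 2.3 it takes the value $2^d$. Thus (A4) cannot be dropped from Item 1 when $d\ge2$.

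**Remark 2.5.** Hypothesis (A2) asks more regularity of $\rho$ than the fixed-velocity theorems of [KZ17, IKZ20]. We do not treat forcing that is white in time.

For $k\in\mathbb Z^d$, the map $x_j\mapsto x_j+jk$ turns $A^b$ into $A^{b+k}$ plus a constant. It therefore suffices to prove both theorems for $b\in Q:=[0,1]^d$. From now on all mean velocities lie in $Q$. Sections 3–5 use only (A1)–(A2).

## 3. Bottlenecks

**Theorem 3.1.** *There is $\theta\in(0,1)$ such that, for large $n$, the following has probability at least $1-n^{-2}$. For each $b\in Q$ there is a time $s\in(0,n)$ at which any two $b$-minimizers on $[0,n]$ satisfy $\delta_s\le\exp(-6n^\theta)$.*

We call $s$ a *bottleneck time* for $b$. The proof follows three lemmas.

### 3.1. Deterministic facts

Let $\kappa_j=2+\sup|D^2F_j|$, so that $\kappa_j\le C(1+|\xi_j|)$.

**Lemma 3.2.** *Let $x$ be a $b$-minimizer and $y$ a $b'$-minimizer on $[m,n]$. Then $|v^x_j-b|_\infty\le\frac12$ for all $j$. If $m<j<n$ and $|b-b'|\le1/(4\kappa_j)$, then*
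$$|v^y_j-v^x_j|\le C\kappa_j(\delta_j+\delta_{j+1}).\tag{3.1}$$

*Proof.* Let $k$ be a signed coordinate vector. Subtracting $k$ from $x_{j+1},\dots,x_n$ changes the action by $\frac12-k\cdot(v_j^x-b)$. This gives the first claim.

Suppose $m<j<n$. By (2.1), the action of the modified path has gradient $k$ in the variable $x_j$. Its second derivative is bounded by $\kappa_j$, so moving $x_j$ lowers the action by at least $1/(2\kappa_j)$. Hence $|v^x_j-b|_\infty\le\frac12-\frac1{2\kappa_j}$, and $|v_j^y-v_j^x|_\infty\le1-\frac1{4\kappa_j}$.

The vector $v_j^y-v_j^x$ is within $\delta_j+\delta_{j+1}$ of an integer vector. If that vector is zero, (3.1) holds. Otherwise $\delta_j+\delta_{j+1}\ge1/(4\kappa_j)$, and (3.1) holds again. ∎

Minimizers thus have bounded velocities. Pointwise limits of $b_\nu$-minimizers with $b_\nu\to b$ are $b$-minimizers, so compactness gives $N(b)\ge1$.

To *exchange* two paths $x,y$ at step $s$, let the first follow $x$ until time $s$, take the step $v^y_s+w_s$, and then use the velocities of $y$. The second is defined symmetrically, with the step $v_s^x-w_s$. The potential terms and the terms linear in $b$ are only redistributed. The total action therefore changes by
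$$w_s\cdot(w_s+v_s^y-v_s^x).\tag{3.2}$$

Exchanging at steps $s<t$ produces paths $x[y]_{s,t}$ and $y[x]_{s,t}$. The first starts where $x$ does, is congruent to $y$ on $(s,t]$, and is congruent to $x$ elsewhere. By (3.2),
$$A^b(x[y]_{s,t})-A^b(x)+A^b(y[x]_{s,t})-A^b(y)\le\sum_{j\in\{s,t\}}\delta_j\bigl(\delta_j+|v_j^y-v_j^x|\bigr).\tag{3.3}$$

A *Jacobi matrix* on an interval $J$ is a symmetric block tridiagonal matrix with $d\times d$ blocks, whose blocks next to the diagonal equal $-I$. The Hessian $H_J(x)$ of the action in $(x_j)_{j\in J}$ is the Jacobi matrix with diagonal blocks $2I-D^2F_j(x_j)$.

Suppose $x,y$ solve (2.1) on $J=[p,q]$, with $|\xi_j|\le R$ on $J$ and $\delta_j\le\delta$ on $[p-1,q+1]$. Assume $R\ge1$ and $R\delta\le c$. Then
$$w_{j+1}-2w_j+w_{j-1}+\nabla F_j(x_j+w_j)-\nabla F_j(x_j)$$
is an integer vector of norm less than one, so it vanishes. Let $H'$ be the Jacobi matrix with diagonal blocks $2I-\int_0^1D^2F_j(x_j+tw_j)\,dt$. Then $|H'-H_J(x)|\le CR\delta$. If $H'$ has an inverse $G'$, then
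$$w_j=G'_{jp}w_{p-1}+G'_{jq}w_{q+1}\qquad(j\in J).\tag{3.4}$$

### 3.2. Shifting the forcing

Fix $b$ and a nonempty $Z\subset\mathbb Z^d$. Let $\mathcal P$ be the set of paths on $[0,\ell]$ with $x_0=0$ and $x_\ell\in Z$. Given weights $\eta_j>0$, call the forcing *stable* if some $x\in\mathcal P$ satisfies
$$A^b(y)-A^b(x)\ge\sum_{0<j<\ell}\eta_j\|y_j-x_j\|^2\qquad\text{for all }y\in\mathcal P.\tag{3.5}$$
In this case $H_{[1,\ell-1]}(x)\ge2\min_j\eta_j$.

**Lemma 3.3.** *For $\eta_j\le c$ and $R_j\in[1,\infty]$,*
$$\mathbb P\bigl(\text{stable, and }|\xi_j|\le R_j\text{ for }0<j<\ell\bigr)\ge\prod_{0<j<\ell}\bigl(\mathbb P(|\xi_0|\le R_j-1)-C\eta_j\bigr)_+.$$

*Proof.* Write $g=(g_j)_{0<j<\ell}$ for a value of the forcing. Up to a constant, $A^b(y)=B(y)-\sum_j g_j\cdot\Phi(y_j)$. Put $a_j=2\eta_j/c_0^2$ and
$$V(g)=\max_{y\in\mathcal P}\Bigl\{\sum_j\Bigl(g_j\cdot\Phi(y_j)+\frac{a_j}2|\Phi(y_j)|^2\Bigr)-B(y)\Bigr\}.$$
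This function is convex. At almost every $g$ it is differentiable, with $\nabla_jV(g)=\Phi(x_j)$ for any maximizer $x$. At such points define $T(g)_j=g_j+a_j\Phi(x_j)$.

For the forcing $T(g)$, maximality of $x$ gives
$$A^b(y)-A^b(x)\ge\sum_j\frac{a_j}2\bigl(|\Phi(y_j)|^2-|\Phi(x_j)|^2\bigr)-\sum_ja_j\Phi(x_j)\cdot\bigl(\Phi(y_j)-\Phi(x_j)\bigr).$$
The right side equals $\sum_j\frac{a_j}2|\Phi(y_j)-\Phi(x_j)|^2$. Hence $T(g)$ is stable.

Since $\nabla V$ is monotone, $T$ does not decrease distances in the Euclidean norm $(\sum_j|g_j|^2/a_j)^{1/2}$. Its inverse therefore does not increase volume, and $\int f\ge\int f\circ T$ for Borel $f\ge0$. Take $f$ to be the joint density times the indicator of the event in the lemma. As $|T(g)_j-g_j|<C\eta_j\le1$, the probability is at least $\prod_j\int_{|g|\le R_j-1}\rho^-_{C\eta_j}$. Apply (A2). ∎

**Lemma 3.4.** *Let $Z=\{k\}$. Almost surely the action has a unique minimizer $\gamma$ in $\mathcal P$, and $H_{[1,\ell-1]}(\gamma)$ is positive definite. Let $G$ be its inverse, and $G_S$ the principal submatrix indexed by a set $S$ of times. There is $\sigma_0\in(0,1]$ such that, for every deterministic $S$,*
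$$\mathbb E\det(I+\sigma G_S)\le e^{C\sigma|S|}\qquad(0<\sigma\le\sigma_0).$$

*Proof.* Letting the weights tend to zero in Lemma 3.3 shows that (3.5) holds almost surely for some positive weights. This gives positive definiteness. A second minimizer $y$ is congruent to $\gamma$ at all times. By (2.1), $y-\gamma$ has zero second differences, and it vanishes at both ends. So $y=\gamma$.

The set $O$ of forcings with a unique nondegenerate minimizer is open. Let $V(g)$ be minus the minimal action, a convex function. By the implicit function theorem, $V$ is $C^2$ on $O$, with $\nabla_jV=\Phi(\gamma_j)$. Its Hessian is $\Lambda G\Lambda^{\mathsf T}$, where $\Lambda=\operatorname{diag}(D\Phi(\gamma_j))$.

Let $T$ add $(\sigma/c_0^2)\nabla_jV$ to the coordinates $j\in S$ and fix the others. By convexity, $T$ is injective on $O$. Since $\Lambda^{\mathsf T}\Lambda\ge c_0^2$, its Jacobian is at least $\det(I+\sigma G_S)$. For $j\in S$ we have $\rho(g_j)\le\rho^+_{C\sigma}(T(g)_j)$. A change of variables bounds the expectation by $(\int\rho^+_{C\sigma})^{|S|}\le e^{C\sigma|S|}$. ∎

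### 3.3. Proof of Theorem 3.1

We first produce a bottleneck on $[0,\ell]$, with probability polynomially small in $\ell$.

**Step 1: A stable forcing.** Fix $b$, take $Z=\mathbb Z^d$, and let $m=2\lceil C_1\log\ell\rceil$, with $C_1$ chosen below. On the end zones $[1,m]$ and $[\ell-m,\ell-1]$, take constants $\eta_j=\eta_0$ and $R_j=R_0$ that make the factors in Lemma 3.3 at least $\frac12$. Elsewhere take $\eta_j=1/\ell$ and $R_j=\ell$, so that the factors are at least $1-C/\ell$.

The event of Lemma 3.3 then has probability at least $c4^{-m}\ge\ell^{-C_2}$. Work on this event. Let $x$ be the path in (3.5), and let $y$ be any $b'$-minimizer on $[0,\ell]$ with $|b'-b|\le\ell^{-9}$.

**Step 2: Polynomial closeness.** Put $S_i=\sum_{i<j<\ell-i}\eta_j\delta_j^2$. For $1\le i<m$, exchange $x$ and $y$ at steps $i$ and $\ell-i-1$. By (3.5), $A^b(x[y])-A^b(x)\ge S_i$. Since $y$ is a $b'$-minimizer, $A^b(y[x])-A^b(y)\ge-C\ell^{-8}$. Now (3.3) and (3.1) give
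$$S_{i+1}\le S_i\le C(S_{i-1}-S_{i+1})+C\ell^{-8}.$$
Thus $S_{i+1}\le\mu S_{i-1}+C\ell^{-8}$, with $\mu<1$ not depending on $C_1$. Choose $C_1$ with $\mu^{C_1}\le e^{-9}$. As $S_0\le C\ell$, we get $S_m\le\ell^{-7}$ for large $\ell$. Hence $\delta_j\le\ell^{-3}$ for $m<j<\ell-m$.

**Step 3: Linearization.** Apply (3.4) on $J=[m+2,\ell-m-2]$. We have $H_J(x)\ge2/\ell$ and $|H'-H_J(x)|\le C\ell^{-2}$, so $H'\ge1/\ell$. Lemma A.1(ii) gives $\delta_{\lfloor\ell/2\rfloor}\le\frac12e^{-\sqrt\ell/5}$. The path $x$ does not depend on $y$ or $b'$. So any two such paths $y$ are within $e^{-\sqrt\ell/5}$ of each other on the torus at time $\lfloor\ell/2\rfloor$.

**Step 4: All velocities.** Let $\ell=\lfloor n^{1/(2C_2+2)}\rfloor$. The interval $[0,n]$ contains $\lfloor n/\ell\rfloor$ consecutive intervals of length $\ell$, and their events from Step 1 are independent. For fixed $b$, they all fail with probability at most $e^{-\sqrt n/2}$. Take a union bound over an $\ell^{-9}$-net of $Q$ with at most $C\ell^{9d}$ points. The theorem follows with $\theta=1/(5C_2+5)$. ∎

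## 4. Reference paths

Let $L=d+4$ and $W=[-Ln,Ln]$. Divide $W$ into consecutive blocks $B_1,\dots,B_{2L}$ of length $n$, adjacent blocks sharing an endpoint. Call $B_2,\dots,B_{2L-1}$ the *inner blocks*. Put
$$\tau=\tau_n=e^{-n^\theta},\qquad\eta=n^{-d-3},\qquad\mathcal K=\mathbb Z^d\cap[-4Ln,4Ln]^d.$$

For $k\in\mathbb Z^d$, the *reference path* $\gamma^k$ minimizes $A^0$ among paths on $W$ from $0$ to $k$. Let $E_k=A^0(\gamma^k)$, and let $G^k$ be the inverse of its Hessian on the interior of $W$. The least $b$-action from $0$ to $\mathbb Z^d$ is
$$h^b=\min_{k\in\mathbb Z^d}(E_k-b\cdot k).$$
It is $Cn$-Lipschitz in $b\in Q$.

For every affinely dependent tuple $(k_0,\dots,k_r)$ in $\mathcal K$ with $r\le d+1$, repetitions allowed, fix a unit vector $(\alpha_i)$ with $\sum\alpha_i=0$ and $\sum\alpha_ik_i=0$. Let $\Gamma_n$ be the event on which the following hold.

- **(G1)** Each $b\in Q$ has a bottleneck time $s_i=s_i(b)$ in the interior of each $B_i$, with $\delta_{s_i}\le\tau^6$.
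- **(G2)** $|\xi_j|\le n^3$ for all $j\in W$.
- **(G3)** Each $\gamma^k$, $k\in\mathcal K$, satisfies (3.5) among paths from $0$ to $k$, with all weights equal to $\eta$.
- **(G4)** $\sum_j\log(1+|G^k_{jj}|)\le C_3n$ for each $k\in\mathcal K$.
- **(G5)** For each dependent tuple and each $j\in W$, if $|\sum\alpha_iE_{k_i}|\le\tau^3$, then $|\sum\alpha_i\Phi(\gamma_j^{k_i})|\le\tau$.

**Theorem 4.1.** *For a suitable constant $C_3$, $\mathbb P(\Gamma_n^c)\le Cn^{-2}$.*

Consider a path $z$ on $W$ from $0$ to a point $k(z)\in\mathcal K$. Its *excess* for $b$ is $A^b(z)-h^b$. Call it *$b$-near-optimal* if the excess is at most $\tau^4$.

For each $b$, fix a path $\zeta$ from $0$ to $\mathbb Z^d$ with action $h^b$. For a $b$-minimizer $x$ on $W$, set
$$\hat x=\zeta[x]_{s_1,s_{2L}}.$$
This path is congruent to $x$ on the inner blocks.

**Theorem 4.2.** *There is $\lambda_0>0$ such that the following hold on $\Gamma_n$, for large $n$, all $b\in Q$, and all $b$-minimizers $x,y$ on $W$.*

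1. *The paths $\hat x$ and $\hat x[y]_{s_i,s_{i'}}$, $1<i<i'<2L$, end in $\mathcal K$ and have excess at most $C\tau^6$. Moreover,*
$$k(\hat y)-k(\hat x)=(y-x)_{s_{2L}}-(y-x)_{s_1}+O(\tau^6).\tag{4.1}$$
2. *If $z$ is $b$-near-optimal and $k=k(z)$, then $\|z_j-\gamma^k_j\|\le\tau$ on $W$. Also $E_k-b\cdot k-h^b$ lies between $0$ and the excess of $z$.*
3. *If $z^0,\dots,z^r$, $r\le d+1$, are $b$-near-optimal with affinely dependent endpoints, then $|\sum\alpha_i\Phi(z^i_j)|\le C\tau$ for all $j\in W$.*
4. *Let $J$ be an interval in the union of the inner blocks, and $H'$ a Jacobi matrix on $J$ with $|H'-H_J(x)|\le\sqrt\tau$. Then $H'\ge\eta$, and its inverse satisfies $|G'_{ij}|\le e^{-\lambda_0n}$ for $|i-j|\ge n/4$.*
5. *If $\|y_j-x_j\|\le\tau^{2/3}$ throughout an inner block, then $\|y_j-x_j\|\le e^{-\lambda_0n}$ on its middle third.*

### 4.1. Proof of Theorem 4.1

Conditions (G1), (G2) and (G3) each fail with probability at most $Cn^{-2}$. This follows from Theorem 3.1, Markov's inequality and Lemma 3.3, respectively. We may now assume (G2) and (G3).

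**Condition (G4).** Fix $k$, write $G=G^k$, and let $H=G^{-1}$. By (G3), $|G|\le n^{d+3}$. Put $\sigma=n^{-9/10}$. By Lemma 3.4,
$$\log\det(I+\sigma G)\le Cn^{1/10}$$
outside an event of probability $e^{-n^{1/10}}$. Each eigenvalue of $H$ below $\sigma$ contributes at least $\log2$ to the left side. So there are at most $Cn^{1/10}$ such eigenvalues.

If $j-i\ge n^{7/10}$, then $(i,j)$ contains $cn^{1/5}$ disjoint, pairwise non-adjacent intervals of $\lceil\sqrt n\rceil$ sites. By the min-max principle, the restriction of $H$ to one of them is at least $\sigma$. Parts (ii) and (iii) of Lemma A.1 give
$$|G_{ij}|\le\exp(-cn^{1/20}).\tag{4.2}$$

Let $S$ be a residue class modulo $\lceil n^{7/10}\rceil$ in the interior of $W$, so that $|S|$ is of order $n^{3/10}$. By Lemma 3.4, $\log\det(I+\sigma_0G_S)\le C|S|$ outside an event of probability $e^{-|S|}$. By (4.2), $G_S$ is within $\frac12$ in norm of its block diagonal part $\Delta$. Hence $I+\sigma_0G_S\ge\frac12(I+\sigma_0\Delta)$, and
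$$\sum_{j\in S}\log(1+|G_{jj}|)\le C|S|.$$
Sum over the residue classes, and take a union bound over the classes and over $k$.

**Condition (G5).** Fix a tuple and an interior time $j$; at the two endpoints of $W$ there is nothing to prove. Freeze all kicks except $g=\xi_j$, and put $f(g)=\sum\alpha_iE_{k_i}$. Each $E_k$ is concave and $C$-Lipschitz in $g$, with gradient $-\Phi(\gamma_j^k)$ almost everywhere. On any coordinate line, the derivative $f'$ therefore has supremum and total variation at most $C$.

Let $\chi(t)=\max(-\tau^3,\min(t,\tau^3))$. Integration by parts on any segment of the line gives
$$\int\mathbf 1\{|f|\le\tau^3\}(f')^2=\int(\chi\circ f)'f'\le C\tau^3.$$
Integrate over the other coordinates in $[-n^3,n^3]$ and sum over the $M$ directions. Since $\rho$ is bounded, Chebyshev's inequality yields
$$\mathbb P\bigl(|\xi_j|\le n^3,\ |f|\le\tau^3,\ |\nabla f|>\tau\bigr)\le Cn^{3M}\tau.$$
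There are only polynomially many tuples and times, so a union bound completes the proof. ∎

### 4.2. Proof of Theorem 4.2

**Item 1.** Each exchange takes place at a bottleneck time and inserts a piece of a $b$-minimizer. By (3.3) and the bound on velocities, the action increases by at most $C\tau^6$. Each velocity of the new path is within $\tau^6$ of a velocity of a $b$-minimizer, so the endpoint lies in $\mathcal K$. Summing the velocities gives (4.1).

**Item 2.** The excess is the sum of the nonnegative terms $A^0(z)-E_k$ and $E_k-b\cdot k-h^b$. By (G3), $\eta\|z_j-\gamma^k_j\|^2\le\tau^4$.

**Item 3.** With $k_i=k(z^i)$, Item 2 gives
$$\Bigl|\sum\alpha_iE_{k_i}\Bigr|=\Bigl|\sum\alpha_i(E_{k_i}-b\cdot k_i-h^b)\Bigr|\le C\tau^4\le\tau^3.$$
Apply (G5) and Item 2.

**Item 4.** Let $k=k(\hat x)$. By Items 1–2 and (G2),
$$|H'-H_J(\gamma^k)|\le\sqrt\tau+Cn^3\tau\le\eta.$$
Since $H_J(\gamma^k)\ge2\eta$, we get $H'\ge\frac12H_J(\gamma^k)\ge\eta$. By Lemma A.1(i), $|G'_{ll}|\le2|G^k_{ll}|$.

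By (G4), there is a constant $R$ such that $|G^k_{ll}|>R$ at no more than $n/16$ sites. Between $i$ and $j$, at least $n/8$ consecutive pairs avoid these sites. Lemma A.1(iv) gives
$$|G'_{ij}|\le\eta^{-1}\bigl(1+(2R)^{-2}\bigr)^{-n/16}\le e^{-\lambda_0n}.$$

**Item 5.** Apply (3.4) on the interior of the block. Since $Cn^3\tau^{2/3}\le\sqrt\tau$, Item 4 applies to $H'$. ∎

## 5. Synchronization and hyperbolicity

By Theorem 4.1 and the Borel–Cantelli lemma, there is an event $\Omega_1$ of probability one on which

- $\Gamma_n$ holds for all large $n$;
- for every $j\in\mathbb Z$, the translate of $\Gamma_n$ to the window $[j-2Ln,j]$ holds for all large $n$.

The arguments of this section are deterministic on $\Omega_1$.

**Lemma 5.1.** *On $\Gamma_n$, for large $n$, any two $b$-minimizers $x,y$ on $W$ satisfy $\delta_s\le e^{-\lambda_0n}$ at some interior time $s$.*

*Proof.* Set $z^0=\hat x$ and $z^i=\hat x[y]_{s_{2i},s_{2i+2}}$ for $1\le i\le d+1$. These $d+2$ paths are $b$-near-optimal, and their endpoints in $\mathbb R^d$ are affinely dependent. Some $i\ge1$ has $|\alpha_i|\ge1/(d+2)$.

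On $B_{2i+1}$, the path $z^i$ is congruent to $y$ and all the others are congruent to $x$. So for $j\in B_{2i+1}$,
$$\sum_l\alpha_l\Phi(z^l_j)=\alpha_i\bigl(\Phi(y_j)-\Phi(x_j)\bigr).$$
By Theorem 4.2(3), $\delta_j\le C\tau$ on this block. Apply Theorem 4.2(5). ∎

### 5.1. Proof of Theorem 2.1

Take $\lambda=\lambda_0/(4L)$.

**Item 1 (One force, one solution).** Write $K=K^b_{j-T,j}$ and $n=\lfloor T/(2L)\rfloor$. Let $x$ and $y$ realize $K\varphi(q)$ and $K\varphi'(q')$. Both are $b$-minimizers. Exchange them at the time given by Lemma 5.1 in $[j-2Ln,j]$. By (3.2),
$$K\varphi(q')+K\varphi'(q)\le K\varphi(q)+K\varphi'(q')+Ce^{-\lambda_0n}.$$
Hence $\operatorname{osc}(K\varphi-K\varphi')\le e^{-\lambda T}$ for large $T$, uniformly in $b,\varphi,\varphi'$.

The ranges of $K^b_{j-T,j}$ modulo constants are nested in $T$. Their closures therefore shrink to a single function $\psi_j^b$. The operators do not increase the oscillation of differences, so $\psi^b$ is a global solution. Any global solution lies in all these ranges and so equals $\psi^b$.

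**Item 2 (Hyperbolicity).** Let $x$ be a global minimizer and $a\in\mathbb R^d$. Apply Theorem 4.2(4) to $H_{[1,n-1]}(x)$. For large $n$ there is a unique Jacobi field $u^{(n)}$ with $u_0^{(n)}=a$ and $u_n^{(n)}=0$, and it satisfies $|u^{(n)}_{n-1}|\le e^{-\lambda_0n}|a|$.

The difference $u^{(n+1)}-u^{(n)}$ vanishes at $0$ and equals $u_n^{(n+1)}$ at $n$. On $[0,n]$ it is therefore bounded by $n^{d+3}e^{-\lambda_0n}|a|$. Summing, $u^{(n)}$ converges to a Jacobi field $u$ with $u_0=a$ and
$$|u_n|\le\sum_{m\ge n}m^{d+3}e^{-\lambda_0m}|a|$$
for large $n$. These fields depend linearly on $a$ and form a $d$-dimensional space $E^+$. Reversing time gives $E^-$.

If $u\in E^+\cap E^-$, then Theorem 4.2(4) on $(-n,n)$ gives $|u_j|\le n^{d+3}(|u_{-n}|+|u_n|)\to0$. So $E^+\cap E^-=\{0\}$.

The Wronskian $u_j\cdot u'_{j+1}-u_{j+1}\cdot u'_j$ does not depend on $j$ and is a symplectic form on Jacobi fields. It vanishes on $E^+$, which is therefore Lagrangian. Each $u\notin E^+$ has nonzero Wronskian with some $u'\in E^+$. The decay of $u'$ forces the stated growth of $u$. The same argument applies to $E^-$.

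**Item 3 (Size of the minimizing set).** By Theorem 4.2(1)–(2), every global minimizer with $b\in Q$ is within $\tau$ of some $\gamma^k$, on the torus, at times $0$ and $1$. Velocities are bounded. So for all large $n$,
$$\{(x_0,v_0^x):x\text{ a global }b\text{-minimizer},\ b\in Q\}\text{ is covered by }Cn^d\text{ balls of radius }3\tau_n.\tag{5.1}$$
Since $n^d\tau_n^\varepsilon\to0$ for every $\varepsilon>0$, this set has dimension zero. ∎

## 6. The phase rule

This section proves Theorem 2.2. Let $\Omega_2\subset\Omega_1$ be the event that, for every $\ell$, there are $\ell$ consecutive times at which $\sup|F_j|\le\ell^{-2}$. By (A3), $\mathbb P(\Omega_2)=1$. We work on $\Omega_2$.

### 6.1. Upper bounds

**Lemma 6.1.** *Let $x^0,\dots,x^r$ be distinct global $b$-minimizers, with $r\le d+1$. There is a time $j_0$ at which they occupy distinct points of $\mathbb T^d$. For all large $n$, the points $k(\hat x^0),\dots,k(\hat x^r)$ are affinely independent.*

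*Proof.* Suppose two global $b$-minimizers $x,y$ are congruent at times $s<t$. By (3.3), $x[y]_{s,t}$ is a $b$-minimizer on $[s-1,t+1]$. Equation (2.1) at time $s$ gives $v_s^x=v_s^y$, so $x$ and $y$ are the same minimizer. Distinct minimizers thus meet at most once, and $j_0$ exists.

By (A4), the points $\Phi(x^i_{j_0})$ are affinely independent. So $|\sum\alpha_i\Phi(x^i_{j_0})|$ is bounded away from zero over unit vectors $\alpha$ with $\sum\alpha_i=0$. For large $n$, Theorem 4.2(3) rules out affine dependence of the endpoints. ∎

No $d+2$ points of $\mathbb R^d$ are affinely independent. This proves Item 1.

Now suppose $N(b)\ge r+1$, with $1\le r\le d$. By Lemma 6.1 and Theorem 4.2(2), for all large $n$ there are affinely independent $k_0,\dots,k_r\in\mathcal K$ with
$$|E_{k_i}-E_{k_0}-b\cdot(k_i-k_0)|\le C\tau^6,\qquad1\le i\le r.\tag{6.1}$$
The matrix with rows $k_i-k_0$ has norm at most $Cn$, and its Gram determinant is a positive integer. Its least singular value is therefore at least $(Cn)^{1-r}$.

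Hence $b$ lies within $\tau$ of one of at most $n^C$ affine subspaces of dimension $d-r$. These neighborhoods in $Q$ are covered by $n^C\tau^{-(d-r)}$ balls of radius $C\tau$. Since $\sum_nn^C\tau_n^\varepsilon<\infty$ for every $\varepsilon>0$,
$$\dim_H\{b:N(b)\ge r+1\}\le d-r.\tag{6.2}$$

### 6.2. Lower bounds

A path is a global $b$-minimizer for at most one $b$. To see this, take $\ell$ consecutive times with $\sup|F_j|\le\ell^{-2}$. Compare the minimizer with a path that has congruent endpoints and constant velocity within $\sqrt d/\ell$ of $b$. This gives $\sum_j|v_j-b|^2\le C/\ell$ over these times. Letting $\ell\to\infty$ determines $b$.

By (2.1), a global minimizer is determined by $(x_0,v_0^x)\in\mathcal A$, and each $(x_j,v_j^x)$ is continuous in this pair. We identify minimizers with points of $\mathcal A$. Let $\pi$ send a minimizer to its mean velocity $b$.

For compact $U\subset Q$, put $\mathcal A_U=\pi^{-1}(U)$. Limits of minimizers are minimizers, so $\mathcal A_U$ is compact and $\pi:\mathcal A_U\to U$ is continuous. It is onto because $N\ge1$.

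The union of the closed balls in (5.1) has finitely many components, each of diameter at most $Cn^d\tau_n$. This bound tends to zero. Hence $\mathcal A_U$ has finite partitions into relatively clopen sets of arbitrarily small diameter.

Let $U$ be a closed cube. Choose such a partition $P_1,\dots,P_m$ with each $\operatorname{diam}\pi(P_i)$ less than the side of $U$. We use Lebesgue's covering theorem [HW41, Chapter IV]: if finitely many closed sets cover an $r$-dimensional cube and none meets two opposite faces, then some point lies in $r+1$ of them.

Apply it to each slice of $U$ obtained by fixing the last $d-r$ coordinates. Every slice contains a point with $N(b)\ge r+1$. Projecting onto those coordinates gives
$$\mathcal H^{d-r}\{b\in U:N(b)\ge r+1\}>0.$$
By (6.2) and Item 1, the set $\{N\ge r+2\}$ is $\mathcal H^{d-r}$-null. This proves Item 2; the case $r=0$ follows from (6.2) alone.

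### 6.3. Velocities with $d+1$ minimizers

Let $x^0,\dots,x^d$ be distinct global $b$-minimizers, and take $j_0$ from Lemma 6.1. In this subsection $C_*$ may depend on these minimizers. For large $n$, the points $k_i=k(\hat x^i)$ form an affine basis of $\mathbb R^d$.

Let $z$ be $b$-near-optimal, and write $k(z)=\sum a_lk_l$ with $\sum a_l=1$. The affine relation among $k_0,\dots,k_d,k(z)$ is unique up to scale. So Theorem 4.2(3) gives
$$\Bigl|\Phi(z_{j_0})-\sum a_l\Phi(x^l_{j_0})\Bigr|\le C\tau(1+|a|).$$
The points $\Phi(x^l_{j_0})$ are affinely independent. With $\mathbf e_0,\dots,\mathbf e_d$ the standard basis of $\mathbb R^{d+1}$, it follows for large $n$ that
$$|a-\mathbf e_i|\le C_*\bigl(\|z_{j_0}-x^i_{j_0}\|+\tau\bigr),\qquad0\le i\le d.\tag{6.3}$$

**Homoclinicity.** Let $s,t$ be the bottleneck times in $[n,2n]$ and $[3n,4n]$, and take $z=\hat x^0[x^i]_{s,t}$. For $n>|j_0|$ we have $z_{j_0}\equiv x^0_{j_0}$. By (6.3), $|k(z)-k_0|\le C_*n\tau<1$, so $k(z)=k_0$.

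Both $z$ and $\hat x^0$ are then within $\tau$ of $\gamma^{k_0}$. Hence $\|x_j^i-x_j^0\|\le2\tau$ on $[2n,3n]$. Theorem 4.2(5) improves this to $e^{-\lambda_0n}$ on the middle third. These middle thirds cover all large times, and negative times are treated in the same way. So $\|x^i_j-x^0_j\|$ decays exponentially in $|j|$.

By (3.1) and (G2), the difference of the velocities also decays exponentially. Thus $x^i_j-x^0_j$ converges exponentially fast to integer vectors $\omega_i^\pm$. By (4.1), $k_i-k_0=\omega_i$ for large $n$. The $\omega_i$ are therefore linearly independent.

**Countability.** Fix $j_0$ and $\varepsilon>0$. It suffices to show that only finitely many $b\in Q$ have $d+1$ minimizers at mutual distances at least $\varepsilon$ at time $j_0$.

Otherwise there are such velocities $b_\nu\to b$, with $b_\nu\ne b$, whose minimizers $y^{i,\nu}$ converge to distinct $b$-minimizers $x^i$. Choose $n=n(\nu)$ with
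$$\tau_{n+1}^5<|b_\nu-b|\le\tau_n^5.$$
Form $\hat y^{i,\nu}$ using the velocity $b_\nu$. Its excess for $b$ is at most $C\tau^6+Cn\tau^5$, so it is $b$-near-optimal.

By (6.3), the barycentric coordinates of $k(\hat y^{i,\nu})$ tend to $\mathbf e_i$. The differences $k_l-k_0=\omega_l$ do not depend on $n$. Hence $k(\hat y^{i,\nu})=k_i$ for large $\nu$.

Both $b$ and $b_\nu$ now satisfy (6.1) with the same tuple. This gives $|b_\nu-b|\le C_*\tau_n^6$, which contradicts $\tau_n^6=o(\tau_{n+1}^5)$. Item 3 is proved.

### 6.4. Minimizers that are not asymptotic

Distinct global $b$-minimizers $x,y$ satisfy
$$\sup_jD_j(x,y)\ge\tfrac14.\tag{6.4}$$
Otherwise, induction in both time directions gives lifts with $|y_j-x_j|<\frac14$ for all $j$. Then (4.1) gives $k(\hat x)=k(\hat y)$, contrary to Lemma 6.1.

Let $d\ge2$, and fix any cube in $Q$. By (6.2) and Eilenberg's inequality [Fed69, 2.10.25], it has a two-dimensional coordinate slice $\Sigma$ on which $N\le3$ and $\mathcal H^1\{N=3\}=0$.

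By a *continuum* we mean a compact connected set with more than one point. Each point of a continuum lies in arbitrarily small subcontinua [Nad92, Chapter V], and every continuum has positive length. So the points with $N\le2$ are dense in every continuum in $\Sigma$.

Call $(X,P,P')$ a *wall* if $P,P'$ are disjoint clopen subsets of $\mathcal A_\Sigma$ and $X\subset\pi(P)\cap\pi(P')$ is a continuum.

**Walls exist.** Partition $\mathcal A_\Sigma$ into clopen sets whose images have diameter less than the side of $\Sigma$. Let $P$ be the union of those whose images meet the left edge, and let $P'$ be its complement. The compact set $\pi(P)\cap\pi(P')$ separates $\Sigma$. A compact totally disconnected set cannot separate a square [HW41, Chapter IV], so this set contains a continuum.

**Walls can be localized.** Suppose $b\in X$ and $N(b)=2$. Let $\tilde P\subset P$ and $\tilde P'\subset P'$ be clopen neighborhoods of its two minimizers. The compact sets $\pi(P\setminus\tilde P)$ and $\pi(P'\setminus\tilde P')$ miss $b$. So a small subcontinuum $\tilde X\ni b$ gives a wall $(\tilde X,\tilde P,\tilde P')$.

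**Lemma 6.2.** *Given a wall and an integer $m$, there are a time $|j|>m$ and a wall $(\tilde X,\tilde P,\tilde P')$, contained in the first componentwise, with $D_j>\frac1{10}$ on $\tilde P\times\tilde P'$.*

*Proof.* After localizing, assume $D_j<\frac15$ on $P\times P$ for $|j|\le m$. Partition $P$ into finitely many clopen sets $R$ with $\operatorname{diam}\pi(R)<\operatorname{diam}X$. Let $X_R$ be the closure of $\{b\in X\cap\pi(R):N(b)=2\}$.

These closed sets cover $X$, and none equals $X$. By connectedness, there are $R\ne R'$ and a point $b_*\in X_R\cap X_{R'}$. It has minimizers $x\in R$, $x'\in R'$ and $y\in P'$. Since $N\le3$ on $\Sigma$, it has no others.

By (6.4), $D_j(x,x')>\frac15$ for some $j$, necessarily with $|j|>m$. By the triangle inequality, after possibly swapping $R$ and $R'$, we have $D_j(x,y)>\frac1{10}$.

Choose $b\in X\cap\pi(R)$ with $N(b)=2$, close to $b_*$. By compactness, its two minimizers are close to $x$ and $y$. Localize at $b$. ∎

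Apply the lemma successively with $m=1,2,\dots$, and take $b$ in the intersection of the nested continua. By compactness, $b$ has a minimizer $x$ in all the sets $P$ and a minimizer $y$ in all the sets $P'$. Then $D_j(x,y)>\frac1{10}$ for infinitely many $j$. The cube was arbitrary, so Item 4 follows. This completes the proof of Theorem 2.2. ∎

## 7. Open problems

1. Do Theorems 2.1 and 2.2 hold for the white-in-time forcing of [EKMS00]?
2. Without (A4), is $N(b)\le2^d$ for all $b$? By Remark 2.4, no smaller bound is possible.
3. Is the set $\{N\ge r+1\}$ countably $(d-r)$-rectifiable for $0<r<d$?
4. For randomly forced Tonelli Lagrangians on a closed manifold, does the phase rule hold with $d$ replaced by the first Betti number?

## Appendix A. Jacobi matrices

**Lemma A.1.** *Let $H$ be a positive definite Jacobi matrix on an interval, and let $G=H^{-1}$.*

(i) *For every subinterval $J$, $(H_J)^{-1}\le G_J$.*

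(ii) *If $H\ge\eta$ with $0<\eta\le1$, then $|G_{ij}|\le2\eta^{-1}e^{-\sqrt\eta\,|i-j|/2}$.*

(iii) *If $i<p\le q<j$, then $|G_{ij}|\le|G|^2\,\bigl|(H_{[p,q]})^{-1}_{pq}\bigr|$.*

(iv) *For $i<j$,*
$$|G_{ij}|\le|G|\prod_{l=i}^{j-1}\Bigl(1+\frac1{|G_{ll}|\,|G_{l+1,l+1}|}\Bigr)^{-1/2}.$$

*Proof.* (i) The matrix $(G_J)^{-1}$ is a Schur complement of $H$, so it is at most $H_J$.

(ii) Let $U=\operatorname{diag}(e^{al}I)$ with $a=\pm\sqrt\eta/2$. The symmetric part of $UHU^{-1}$ is at least $\eta-2(\cosh a-1)\ge\eta/2$. Hence $|UGU^{-1}|\le2/\eta$.

(iii) Let $\tilde G$ be the inverse of the restriction of $H$ to the sites at most $q$. A column of an inverse solves the homogeneous equation away from its source. This gives
$$G_{ij}=\tilde G_{iq}G_{q+1,j},\qquad\tilde G_{qi}=(H_{[p,q]})^{-1}_{qp}\,\tilde G_{p-1,i}.$$
Now use symmetry and $|\tilde G|\le|G|$.

(iv) For a unit vector $a$, put $u_l=G_{lj}a$ and $\mathcal E_l=u_l\cdot G_{ll}^{-1}u_l$. Fix $l<j$. The Schur complement of $H$ onto $\{l,l+1\}$ has the form $\begin{pmatrix}A&-I\\-I&B\end{pmatrix}$, with $A,B>0$. Thus
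$$Y:=G_{ll}^{-1}=A-B^{-1},\qquad G_{l+1,l+1}^{-1}=B-A^{-1},\qquad u_{l+1}=Au_l.$$
Since $ABA-A=Y+YBY$ and $B\ge|G_{l+1,l+1}|^{-1}$,
$$\mathcal E_{l+1}=u_l\cdot(Y+YBY)u_l\ge\Bigl(1+\frac1{|G_{ll}|\,|G_{l+1,l+1}|}\Bigr)\mathcal E_l.$$
Iterate, and use $\mathcal E_j\le|G|$ and $|u_i|^2\le|G|\,\mathcal E_i$. ∎

## References

[Bak26] Y. Bakhtin. Hyperbolicity of one-sided minimizers for the noncompact Burgers equation with random kick forcing. arXiv:2612.31322.

[BC08] P. Bernard and G. Contreras. A generic property of families of Lagrangian systems. *Ann. of Math.* 167 (2008).

[BK13] A. Boritchev and K. Khanin. On the hyperbolicity of minimizers for 1D random Lagrangian systems. *Nonlinearity* 26 (2013).

[BM24] R. Basu and M. Mj. Geodesic trees and exceptional directions in FPP on hyperbolic groups. arXiv:2412.03067.

[Cou11] D. Coupier. Multiple geodesics with the same direction. *Electron. Commun. Probab.* 16 (2011).

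[CT73] J. M. Combes and L. Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators. *Comm. Math. Phys.* 34 (1973).

[DH87] E. B. Davies and E. M. Harrell. Conformally flat Riemannian metrics, Schrödinger operators, and semiclassical approximation. *J. Differential Equations* 66 (1987).

[Dun24] A. Dunlap. Simultaneous global inviscid Burgers flows with periodic Poisson forcing. arXiv:2406.06896.

[EKMS00] W. E, K. Khanin, A. Mazel and Ya. Sinai. Invariant measures for Burgers equation with stochastic forcing. *Ann. of Math.* 151 (2000).

[Fed69] H. Federer. *Geometric Measure Theory*. Springer, 1969.

[HW41] W. Hurewicz and H. Wallman. *Dimension Theory*. Princeton University Press, 1941.

[IK03] R. Iturriaga and K. Khanin. Burgers turbulence and random Lagrangian systems. *Comm. Math. Phys.* 232 (2003).

[IKZ20] R. Iturriaga, K. Khanin and K. Zhang. Exponential convergence of solutions for random Hamilton–Jacobi equations. *Stoch. Partial Differ. Equ. Anal. Comput.* 8 (2020).

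[JRS23] C. Janjigian, F. Rassoul-Agha and T. Seppäläinen. Geometry of geodesics through Busemann measures in directed last-passage percolation. *J. Eur. Math. Soc.* 25 (2023).

[KZ17] K. Khanin and K. Zhang. Hyperbolicity of minimizers and regularity of viscosity solutions for a random Hamilton–Jacobi equation. *Comm. Math. Phys.* 355 (2017).

[Nad92] S. B. Nadler. *Continuum Theory: An Introduction*. Marcel Dekker, 1992.
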